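\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{prop}[thr]{Proposition}
\newtheorem{q}[thr]{Question}

\DeclareMathOperator{\dist}{dist}

\title{A double counting proof of Cambie's theorem\\ on a problem of Plesn\'{i}k}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d\ge3$. Cambie proved that the largest average distance of a graph with $n$ vertices and diameter $d$ is $d-\Theta(d^{3/2}/\sqrt n)$ as $n\to\infty$. We give a short proof, in which the upper bound comes from evaluating a single sum in two ways. It has no error terms and gives explicit absolute constants for every $n>d$. We also streamline the proof of his exact result for digraphs.
\end{abstract}

\section{Introduction}

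The sum of all distances in a graph, and with it the average distance, has been studied since the work of Wiener~\cite{Wie47} in chemistry; see~\cite{KST} for a survey. The average distance never exceeds the diameter. This paper is about how close the two can be.

Plesn\'{i}k~\cite{P84} found the smallest average distance for given order and diameter, and asked for the largest. In 2014, Mukwembi and Vetr\'{i}k~\cite{MV} treated trees of diameter at most $6$. In 2018, Cambie~\cite{C20} answered the question asymptotically for all graphs of any fixed diameter. Recently, Cambie, Jooken and Nadjafi-Arani~\cite{CJN} determined the exact second-order term for trees. An exact answer for general graphs is still not known.

Our purpose is to give a simpler proof of the main theorem of~\cite{C20}, which is Theorem~1.1 there. We prove it in the following form.

\begin{thr}\label{main}
For all integers $n>d\ge3$, the largest average distance of a graph with order $n$ and diameter $d$ is at least $d-3\,\frac{d^{3/2}}{\sqrt n}$ and at most $d-\frac1{15}\,\frac{d^{3/2}}{\sqrt n}$.
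\end{thr}

The argument in~\cite{C20} is for fixed $d$ and $n\to\infty$, whereas here $n$ is arbitrary. The whole proof is in Section~\ref{sec:main}. Section~\ref{sec:sharper}, which is not needed for Theorem~\ref{main}, shows that the same method also yields the best constant obtained in~\cite{C20} for the upper bound over all graphs.

In Section~\ref{sec:digraph} we turn to the companion result for digraphs. Let $DP_{n,d}$ consist of a directed path $x_1\ldots x_{d-1}$ and $n-d+1$ further vertices $v$, each with arcs $x_{d-1}\to v\to x_1$.

\begin{thr}\label{maindigraph}
Let $d\ge2$ and $n\ge d^3$. The total distance of a digraph with order $n$ and diameter $d$ is at most $dn^2-d^2n+\frac12d^2(d-1)$, and $DP_{n,d}$ is the only digraph attaining this value.
\end{thr}

This is \cite[Theorem~5.1]{C20} with $d^3$ in place of $4d^3$, and it implies \cite[Theorem~1.2]{C20}.

For the lower bound in Theorem~\ref{main} we use Cambie's graphs. He motivates them by observing that two random vertices are likely to be at distance $d$, and then expands the total distance asymptotically. A union bound turns his observation directly into a proof.

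The new part is the upper bound. The proof in~\cite{C20} distinguishes two cases, according to whether all balls of radius $5d/6$ exceed a threshold of order $\sqrt{dn}$. If one does not, it finds a thin distance layer around the centre of that ball, assigns the distant vertices to this layer, and counts the pairs assigned to the same vertex. We need no threshold, special vertex or layer. Instead we attach to each vertex $v$ its deficit $\Delta(v)$, the total amount by which the distances from $v$ fall short of $d$. On \emph{every} ball of radius $\lfloor d/3\rfloor$, the sum of $\Delta$ is $\Omega(d^2n)$ and the sum of $1/\Delta$ is $O(1/d)$. Summing $\Delta(w)/\Delta(v)$ over all nearby pairs $v,w$ then shows that the square of the average deficit is $\Omega(d^3n)$, which is the desired bound.

The notion of deficit is taken from the digraph section of~\cite{C20}. The use of reciprocal weights is in the spirit of the Caro--Wei bound on the independence number~\cite{Caro,Wei}. No result of these papers is used in the proofs.

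\subsection{Notation}

All graphs and digraphs are simple and have a vertex set $V$ of size $n$. The length of a shortest path from $u$ to $v$ is $\dist(u,v)$. The \emph{ball} of radius $r$ with centre $x$ is $\{v\in V:\dist(x,v)\le r\}$. The \emph{total distance} or \emph{Wiener index} $W$ is the sum of $\dist(u,v)$ over unordered pairs in a graph, and over ordered pairs in a digraph. A graph $G$ has average distance $\mu(G)=W(G)/\binom n2$.

For a graph $G$ of diameter at most $d$, the \emph{deficit} of a vertex $v$ and the \emph{total deficit} are
\[
\Delta(v)=\sum_{u\in V}\bigl(d-\dist(v,u)\bigr)
\qquad\text{and}\qquad
T=\sum_{v\in V}\Delta(v).
\]
All terms are nonnegative and the term $u=v$ is included, so $\Delta(v)>0$. By definition,
\begin{equation}\label{eq:T}
T=dn^2-2W(G)=dn+n(n-1)\bigl(d-\mu(G)\bigr).
\end{equation}

\section{A short proof of the asymptotically sharp bound}\label{sec:main}

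Theorem~\ref{main} is the combination of Theorems~\ref{upper} and~\ref{lower}.

\begin{thr}\label{upper}
Let $n>d\ge3$. Every graph $G$ of order $n$ and diameter at most $d$ satisfies
\[
W(G)\le\frac d2n^2-\frac{d^{3/2}n^{3/2}}{6\sqrt6}
\qquad\text{and}\qquad
\mu(G)\le d-\frac{d^{3/2}}{15\sqrt n}.
\]
\end{thr}

\begin{proof}
Put $r=\lfloor d/3\rfloor$. We claim that every ball $B$ of radius $r$ satisfies
\begin{equation}\label{eq:ball}
\sum_{v\in B}\frac1{\Delta(v)}\le\frac1{d-2r}
\qquad\text{and}\qquad
\sum_{w\in B}\Delta(w)\ge\binom{r+1}2n.
\end{equation}
Any two vertices of $B$ are within distance $2r$. So $\Delta(v)\ge(d-2r)|B|$ for each $v\in B$, which gives the first inequality. For the second, we check that $\sum_{w\in B}(d-\dist(w,u))\ge1+2+\dots+r$ for each $u\in V$. If $u\notin B$, the first $r$ steps of a shortest path from the centre of $B$ to $u$ reach vertices of $B$ that contribute at least $1,2,\dots,r$. If $u\in B$, every term is at least $d-2r\ge r$, and $|B|>r$ because $G$ is connected and $n>r$.

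Now sum $\Delta(w)/\Delta(v)$ over all ordered pairs $(v,w)$ with $\dist(v,w)\le r$. When either vertex is fixed, the other ranges over a ball of radius $r$. Hence \eqref{eq:ball} gives
\begin{equation}\label{eq:double}
\binom{r+1}2n\sum_{v\in V}\frac1{\Delta(v)}
\;\le\;\sum_{\dist(v,w)\le r}\frac{\Delta(w)}{\Delta(v)}
\;\le\;\frac T{d-2r}.
\end{equation}
The inequality between the arithmetic and harmonic means says that $\sum_v1/\Delta(v)\ge n^2/T$. Therefore
\[
T^2\ge\tfrac12r(r+1)(d-2r)\,n^3\ge\tfrac1{54}d^3n^3 .
\]
(For the last step, write $d=3r+s$ with $0\le s\le2$. Then $27r(r+1)(d-2r)-d^3=27r^2+9rs(3-s)-s^3>0$.) By~\eqref{eq:T}, this is the bound on $W(G)$.

Finally, the three vertices nearest to $v$, including $v$ itself, show that $\Delta(v)\ge3d-3\ge2d$. So $dn\le T/2$, and \eqref{eq:T} gives $d-\mu(G)\ge T/(2n^2)$. As $2\sqrt{54}<15$, the bound on $\mu(G)$ follows.
\end{proof}

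\begin{thr}\label{lower}
Let $n>d\ge3$. Some graph $G$ of order $n$ and diameter $d$ has $\mu(G)\ge d-3d^{3/2}/\sqrt n$.
\end{thr}

\begin{proof}
Put $k=\lceil\sqrt{n/d}\,\rceil$, so that $2\le k\le2\sqrt{n/d}$. Take $k$ disjoint paths with $\lfloor d/2\rfloor$ vertices each. Identify their first vertices if $d$ is even, and make their first vertices a clique if $d$ is odd. The resulting \emph{core} has diameter $d-2$, and the last vertices of the paths, its \emph{tips}, are pairwise at distance $d-2$. The core has at most $k(d-1)/2\le\sqrt{dn}-1<n-1$ vertices, so at least two of the $n$ vertices remain. Attach the remaining vertices as leaves to the tips, as evenly as possible. Leaves at different tips are at distance $d$, and the graph $G$ obtained has diameter $d$.

Choose two distinct vertices uniformly at random. The probability that at least one lies in the core is at most $2\sqrt{d/n}$. A leaf shares its tip with at most $(n-1)/k$ other leaves, so the probability of choosing two leaves at the same tip is at most $1/k\le\sqrt{d/n}$. In every other case the distance is $d$. Hence $\mu(G)\ge d\,\bigl(1-3\sqrt{d/n}\,\bigr)$.
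\end{proof}

\section{Sharper constants}\label{sec:sharper}

The constant $\frac1{6\sqrt6}$ in Theorem~\ref{upper} is already larger than the constant $\frac1{12\sqrt3}$ in \cite[Theorem~3.2]{C20}. With a finer case analysis, \cite[Theorem~3.4]{C20} reaches $\frac1{2\sqrt{24}}$ in the limit where first $n$ and then $d$ tends to infinity. We recover this by inserting a weight into~\eqref{eq:double}.

\begin{thr}\label{weighted}
Let $n>d\ge3$. Every graph $G$ of order $n$ and diameter at most $d$ satisfies
\[
W(G)\le\frac d2n^2-\frac{\sqrt{d^3-4d}}{2\sqrt{24}}\,n^{3/2}.
\]
\end{thr}

\begin{proof}
Let $g(v,w)=\max\{d-2\dist(v,w),0\}$. For all $u,v,w$ we have
\[
d-\dist(v,u)\ge\sqrt{g(v,w)g(u,w)}.
\]
This is trivial if the right side vanishes. Otherwise the left side is at least $\frac12(g(v,w)+g(u,w))$ by the triangle inequality. Summing over $u$ gives $\Delta(v)\ge\sqrt{g(v,w)}\sum_u\sqrt{g(u,w)}$, and so
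\begin{equation}\label{eq:w1}
\sum_{v\in V}\frac{g(v,w)}{\Delta(v)}\le1\qquad\text{for every }w.
\end{equation}

Put $\ell=\lfloor d/2\rfloor$ and $S=\sum_{i=0}^{\ell}i(d-2i)$. Then $S=(d^3-4d)/24$ for even $d$ and $S=(d^3-d)/24$ for odd $d$. Given $v$ and $u$, choose distinct vertices $w_0=v,w_1,\dots,w_\ell$ by following a shortest path from $v$ to $u$. If $u$ is reached early, continue by adding any new vertex adjacent to one already chosen. Each set $\{w_0,\dots,w_i\}$ is connected, so $\dist(v,w_i)\le i$. Also $\dist(w_i,u)\le d-i$: this is clear along the path, and afterwards $\dist(w_i,u)\le i\le d-i$. Thus $\sum_wg(v,w)(d-\dist(w,u))\ge S$, and summing over $u$ gives
\begin{equation}\label{eq:w2}
\sum_{w\in V}g(v,w)\Delta(w)\ge Sn\qquad\text{for every }v.
\end{equation}
By \eqref{eq:w2} and \eqref{eq:w1},
\[
\frac{Sn^3}T\le Sn\sum_{v\in V}\frac1{\Delta(v)}\le\sum_{v,w\in V}g(v,w)\frac{\Delta(w)}{\Delta(v)}\le T.
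\]
So $T\ge\sqrt S\,n^{3/2}$, and \eqref{eq:T} completes the proof.
\end{proof}

In the other direction, counting deficits improves the constant $\frac{3\sqrt2}8$ of \cite[Theorem~3.3]{C20} to $\frac12$. The more elaborate graphs of \cite[Theorem~3.4]{C20}, which we do not revisit, give $\frac{29}{60}$.

\begin{prop}
For fixed $d\ge3$ and $n\to\infty$, there are graphs $G$ of order $n$ and diameter $d$ with $W(G)\ge\frac d2n^2-\frac12(d+1)\sqrt d\,n^{3/2}-O_d(n)$.
\end{prop}

\begin{proof}
Use the construction of Theorem~\ref{lower} with $k=\lceil2\sqrt{n/d}\,\rceil$, and let $\ell=\lfloor d/2\rfloor$. Ordered pairs of distinct leaves at the same tip contribute at most $dn^2/k$ to $T$. A leaf and one of the $k-1$ other paths contribute $1+\dots+\ell$ in each order. Only $O_d(n)$ further pairs are at distance less than $d$. Hence
\[
T\le dn^2/k+k\ell(\ell+1)n+O_d(n)\le(d+1)\sqrt d\,n^{3/2}+O_d(n).\qedhere
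\]
\end{proof}

\section{The extremal digraph}\label{sec:digraph}

Here we keep the plan of \cite[Theorem~5.1]{C20}, which is to study the shortest paths at a vertex of minimum deficit. The simplification is that only outgoing distances need to be considered.

\begin{proof}[Proof of Theorem~\ref{maindigraph}]
Put $c=\binom d2$. Since $d+c(d+2)=\frac12(d^3+d^2)<n$, we have
\begin{equation}\label{eq:large}
n-d-c>c(d+1).
\end{equation}
Let $D$ have order $n$ and diameter $d$. Define the \emph{excess} of a vertex $v$ as
\[
e(v)=\sum_{y\ne v}\bigl(d-\dist(v,y)\bigr)-c,
\]
and let $E=\sum_ve(v)$, so that $W(D)=dn(n-1)-cn-E$. In $DP_{n,d}$ we have $e(x_i)=i(n-d)$ and all other excesses vanish. There $E=c(n-d)$, which corresponds to the total distance in the statement. It remains to assume $E\le c(n-d)$ and show that $D$ is isomorphic to $DP_{n,d}$.

For a vertex $v$, list the other vertices as $v_1,v_2,\dots$ in order of distance from $v$. As $\dist(v,v_i)\le i$, the first $d-1$ of them contribute at least $c$ to the sum defining $e(v)$. So $e(v)\ge0$, and at most $d-1+e(v)$ of the $v_i$ are at distance less than $d$ from $v$. If $e(v)=0$, then $\dist(v,v_i)=\min\{i,d\}$ for all $i$. In that case $vv_1\dots v_{d-1}y$ is a shortest path for each of the $n-d$ remaining vertices $y$.

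Let $u$ have minimum excess $k$, so $k<c$. Let $X=\{x:0<\dist(u,x)<d\}$, so $|X|\le d-1+k$. For each $y\notin X\cup\{u\}$, a shortest path from $u$ to $y$ has its $d-1$ interior vertices in $X$, whence $\sum_{x\in X}(d-\dist(x,y))\ge c$. Summing over $y$ gives $\sum_{x\in X}(e(x)+c)\ge c(n-1-|X|)$. Together with $E\le c(n-d)$, this yields
\begin{equation}\label{eq:outside}
k(n-d-c)\le\sum_{v\notin X}e(v)\le c(d-1+2k).
\end{equation}
If $k\ge1$, the right side is at most $kc(d+1)$, contradicting~\eqref{eq:large}. So $k=0$ and $X=\{u_1,\dots,u_{d-1}\}$.

Consider any $v\notin X$ with $e(v)=0$. For $1\le i<d$, the vertex $v_i$ has distance $d-i$ to $n-d$ vertices. So $e(v_i)\ge n-d-c>c(d-1)$, and \eqref{eq:outside} forces $v_i\in X$. For $y\notin X\cup\{u,v\}$ we have $\dist(v_i,y)=d-i=\dist(u_i,y)$ for all these $i$, so $v_i=u_i$. Thus $v\to u_1$ is an arc, and $u_{d-1}$ has an arc to every vertex outside $X\cup\{v\}$. By \eqref{eq:large} and \eqref{eq:outside} there are at least two such $v$, so $u_{d-1}$ has an arc to every vertex outside $X$.

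In particular, $uu_1\dots u_{d-1}$ is a directed cycle. In the sum defining $e(u_i)$, this cycle contributes at least $c$ and each of the other $n-d$ vertices at least $i$. Hence $\sum_{i<d}e(u_i)\ge c(n-d)\ge E$. So every $v\notin X$ has excess $0$, and therefore has an arc to $u_1$. We have found a spanning copy of $DP_{n,d}$ in $D$, and any further arc would make $E$ larger than $c(n-d)$.
\end{proof}

\section{Conclusion and an open problem}

The order of magnitude in Plesn\'{i}k's problem is determined, for all $n>d\ge3$, by the two local inequalities~\eqref{eq:ball} and Cambie's construction. The correct constant is still unknown. For trees of even diameter, the constant $\frac1{2\sqrt{24}}$ can be replaced asymptotically by $\frac{\sqrt2}3$ \cite[Section~4]{C20}. It is conjectured in~\cite{CJN} that trees are extremal when $d$ is even and $n$ is large. The following consequence of that conjecture may be easier to prove.

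\begin{q}
Let $\varepsilon>0$, let $d$ be even and large in terms of $\varepsilon$, and let $n$ be large in terms of $d$. Does every graph $G$ of order $n$ and diameter $d$ satisfy $W(G)\le\frac d2n^2-\bigl(\frac{\sqrt2}3-\varepsilon\bigr)d^{3/2}n^{3/2}$?
\end{q}

\end{document}
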